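\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\SAP}{\mathcal{SAP}}
\newcommand{\Cc}{C_{\mathsf c}}
\newcommand{\Gb}{G_{\mathsf b}}
\newcommand{\tb}{\theta_{\mathsf b}}
\newcommand{\vL}{\varLambda}
\newcommand{\vG}{\varGamma}
\newcommand{\vD}{\varDelta}
\newcommand{\vO}{\varOmega}
\newcommand{\oplam}{\mathord{\curlywedge}}
\newcommand{\udens}{\overline{\mathrm{dens}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Regular model sets via the Bohr compactification]{Which Meyer sets are regular model sets?\\ A short proof via the Bohr compactification}
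\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenz, Richard and Strungaru proved that the regular model sets in a $\sigma$-compact locally compact abelian group are exactly the Meyer sets that are almost periodic patterns. We give a short direct proof, which does not use Meyer's embedding theorem. The internal space is the Bohr compactification with a finer topology, the lattice is the diagonal, and the window is given by a formula.
\end{abstract}

\maketitle

\section{Introduction}

Regular model sets go back to Meyer \cite{Mey72} and owe their place in aperiodic order to Moody \cite{Moo}. They are defined by a construction: a lattice in a product $G\times H$ is cut with a window in $H$ whose boundary is a null set, and the result is projected to $G$. In \cite{Mey12}, Meyer found an intrinsic property of these sets in Euclidean space. Their Dirac combs can be enclosed between two almost periodic measures whose means are as close as one likes. Point sets with this property are called almost periodic patterns. Lenz, Richard and Strungaru then showed that, among Meyer sets, this property singles out the regular model sets \cite[Thm.~4.5]{LRS}.

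\smallskip

The purpose of this note is a simpler proof of their theorem, which appears in full as Theorem~\ref{thm:main} below. The difficulty is to produce a cut-and-project scheme and a regular window from an almost periodic pattern $\vL$. The proof in \cite{LRS}, which is the only one we know of, takes a scheme from Meyer's embedding theorem and enlarges it to a universal scheme. A smoothing operator on measures and an approximation lemma then give two sequences of weight functions. From these a Riemann integrable weight is assembled, and a last lemma converts the weight into a window.

\smallskip

We need none of these steps, because the scheme and the window can be written down. Regard $G$ as a subgroup of its Bohr compactification $\Gb$, and let $X$ be the closure of $\vL$ in $\Gb$. Let $H$ be the group $\Gb$ itself, with a finer topology in which $X-X$ is a compact neighbourhood of $0$. As lattice and window we take
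\[
\cL=\{(t,t):t\in G\}\subset G\times H,\qquad W=\vL\cup(X\setminus G).
\]
Almost periodicity is used once, to show that certain closed subsets of $\Gb$ are null sets. This one fact yields both that $\cL$ is discrete and that $\partial W$ is a null set. Beyond the basic properties of $\Gb$, the only tool for this direction is Weil's integration formula.

The argument also works under the formally weaker definition of almost periodic pattern in the survey of Allouche and Meyer \cite[Sec.~3]{AM}. Hence the two definitions agree for Meyer sets.

\smallskip

Several of the ideas have precedents. From \cite{LRS} we take the insight that Bohr almost periodic functions should be continuous on the internal space, as well as the use of a narrow bump function to turn measures into functions. Our proof that regular model sets are almost periodic patterns is a condensed form of the arguments in \cite{Mey12,LRS}. Refining a group topology so that a compact approximate subgroup acquires interior points is the idea of Machado's closed-approximate-subgroup theorem \cite[Thms.~1.4 and 1.6]{Mac}. Lemma~\ref{lem:H} is an elementary abelian instance, which we prove directly. Baake and Moody \cite{BM} and Strungaru \cite{Str} also build internal spaces from almost periodicity, by completing a subgroup of $G$. The study of functions that are Riemann integrable on $\Gb$ goes back to Hartman \cite{Har}, see also \cite{MW}, and Lemma~\ref{lem:null} is in that spirit. What we add is the explicit scheme and window, and their verification from a single null set estimate.

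\smallskip

Section~\ref{sec:setting} fixes notation and recalls standard facts. The cut-and-project scheme is constructed in Section~\ref{sec:core}, and the theorem is proved in Section~\ref{sec:main}. An example and some remarks follow in Section~\ref{sec:remarks}.

\section{Setting and standard tools}\label{sec:setting}

Throughout, $G$ is a $\sigma$-compact locally compact abelian group. We write $\theta_A$ for a Haar measure on a locally compact abelian group $A$, and $\Cc(A)$ for the continuous functions of compact support. Measures are Radon measures. Nothing in this section is new.

\subsection{Point sets}

A set $\vL\subset G$ is \emph{locally finite} if it meets every compact set in finitely many points. It is then closed and discrete, and it has a \emph{Dirac comb} $\delta_\vL=\sum_{x\in\vL}\delta_x$. The set $\vL$ is \emph{uniformly discrete} if $0$ is isolated in $\vL-\vL$, which implies local finiteness. It is \emph{relatively dense} if $\vL+K=G$ for some compact $K$. A \emph{Meyer set} is a uniformly discrete, relatively dense set such that $\vL-\vL\subset\vL+F$ for some finite $F\subset G$.

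\subsection{Almost periodicity and the mean}

The Bohr compactification $\Gb$ is a compact abelian group containing $G$ as a dense subgroup. The inclusion $G\to\Gb$ is continuous, and every continuous homomorphism from $G$ to a compact group extends continuously to $\Gb$. The \emph{Bohr almost periodic functions} on $G$ are the restrictions of the continuous functions on $\Gb$, and we use the same letter for a function and its extension. The \emph{mean} of such a function is $M(f)=\int f\dd\tb$, where $\tb$ is the Haar probability measure on $\Gb$.

A measure $\mu$ on $G$ is \emph{strongly almost periodic}, written $\mu\in\SAP(G)$, if $\varphi*\mu$ is Bohr almost periodic for all $\varphi\in\Cc(G)$. Its mean is the number $M(\mu)$ determined by $M(\varphi*\mu)=M(\mu)\int\varphi\dd\theta_G$, see \cite[Lem.~4.10.6]{MoSt}.

\begin{definition}[Almost periodic pattern]
A locally finite set $\vL\subset G$ is an \emph{almost periodic pattern} if for every $\eps>0$ there are $\mu,\nu\in\SAP(G)$ with $\mu\le\delta_\vL\le\nu$ and $M(\nu-\mu)<\eps$.
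\end{definition}

Convolving these inequalities with $\psi\ge 0$ shows that an almost periodic pattern has the following property.
\begin{itemize}
\item[(P)] For every non-negative $\psi\in\Cc(G)$ and every $\eps>0$ there are real Bohr almost periodic functions $f,g$ with $f\le\psi*\delta_\vL\le g$ and $M(g-f)<\eps$.
\end{itemize}
Up to splitting a test function into non-negative parts, (P) is the definition used in \cite[Sec.~3]{AM}.

One assertion of the theorem involves densities. For it we fix a van Hove sequence $(A_n)$ in $G$ in the sense of \cite{Sch}, and define for uniformly discrete $N\subset G$
\[
\udens(N)=\limsup_{n}\,\sup_{x\in G}\frac{\delta_N(x+A_n)}{\theta_G(A_n)}.
\]
All we need to know about $(A_n)$ is that, by \cite[Lem.~4.10.7]{MoSt}, every $\mu\in\SAP(G)$ satisfies
\begin{equation}\label{eq:average}
M(\mu)=\lim_n\frac{\mu(x+A_n)}{\theta_G(A_n)}\qquad\text{uniformly in }x\in G.
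\end{equation}

\subsection{Cut-and-project schemes and Weil's formula}

A \emph{cut-and-project scheme} $(H,\cL)$ over $G$ consists of a locally compact abelian group $H$ and a discrete co-compact subgroup $\cL\subset G\times H$ that projects injectively to $G$ and densely to $H$. Thus $\cL=\{(x,x^\star):x\in L\}$ for a subgroup $L\subset G$ and a homomorphism $x\mapsto x^\star$ with dense range. For $W\subset H$ and $h\in\Cc(H)$ put
\[
\oplam(W)=\{x\in L:x^\star\in W\},\qquad \vO(h)=\sum_{x\in L}h(x^\star)\,\delta_x .
\]
As $\cL$ is discrete, $\oplam(W)$ is locally finite if $W$ is relatively compact.

\begin{definition}[Regular model set]
A \emph{regular model set} is a set $\oplam(W)$ from some cut-and-project scheme, where $W$ is relatively compact, has non-empty interior, and satisfies $\theta_H(\partial W)=0$.
\end{definition}

Let $q$ be the quotient map from $G\times H$ to the compact group $\TT=(G\times H)/\cL$, and let $\theta_\TT$ be the Haar probability measure. Every $k\in\Cc(G\times H)$ has a periodization $Pk\in C(\TT)$, given by $Pk(q(p))=\sum_{\ell\in\cL}k(p+\ell)$. Weil's formula \cite[Sec.~2.6]{Fol} says that $\theta_H$ can be normalized so that
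\[
\int_\TT Pk\dd\theta_\TT=\int_{G\times H}k\dd(\theta_G\times\theta_H)\qquad\text{for all }k\in\Cc(G\times H).
\]
We adopt this normalization and record two familiar consequences. For the first, compare \cite{LR}.

\begin{lemma}[Consequences of Weil's formula]\label{lem:weil}
Let $(H,\cL)$ be a cut-and-project scheme over $G$.
\begin{itemize}
\item[(a)] If $h\in\Cc(H)$, then $\vO(h)\in\SAP(G)$ and $M(\vO(h))=\int h\dd\theta_H$.
\item[(b)] If $C\subset G\times H$ is compact and $q(C)$ is a null set, then $C$ is a null set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $\varphi\in\Cc(G)$ and $k(t,y)=\varphi(t)h(-y)$ we have $(\varphi*\vO(h))(t)=Pk(q(t,0))$. The homomorphism $t\mapsto q(t,0)$ has dense range because $L^\star$ is dense. So it extends to a continuous surjection $\Gb\to\TT$, which carries $\tb$ to $\theta_\TT$. Hence $\varphi*\vO(h)$ is Bohr almost periodic with mean $\int Pk=\int\varphi\cdot\int h$.

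(b) Fix $k\in\Cc(G\times H)$ with $k\ge1_C$. For $u\in C(\TT)$ with $u\ge1_{q(C)}$, the measure of $C$ is at most $\int k\cdot(u\circ q)=\int u\cdot Pk\le\|Pk\|_\infty\int u$. Here $\int u$ can be made arbitrarily small.
\end{proof}

\section{The Bohr compactification as internal space}\label{sec:core}

In this section $\vL$ is a Meyer set with property (P). Take $K$ compact and $F$ finite with $\vL+K=G$ and $\vD:=\vL-\vL\subset\vL+F$. Then $\vD+\vD=\vD-\vD\subset\vD+(F-F)$. Using this twice, we find a finite set $E\subset G$ with
\begin{equation}\label{eq:three}
\vD+\vD\subset\vD+\vD+\vD\subset\vL+E.
\end{equation}
In particular, $\vD+\vD+\vD$ is closed and discrete in $G$.

A bar will always denote closure in $\Gb$. Put
\[
X=\overline{\vL},\qquad D=X-X=\overline{\vD}.
\]
Since $\Gb$ is compact, the closure of a sum of sets is the sum of their closures. Therefore
\begin{equation}\label{eq:cover}
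X+K=\Gb,\qquad D+D=\overline{\vD+\vD}\subset X+E.
\end{equation}

We begin with the internal space, for which the Meyer property suffices.

\begin{lemma}[The internal space]\label{lem:H}
The group $\Gb$ carries a finer group topology in which $D$ is a compact neighbourhood of $0$. In the resulting locally compact group $H$, the set $X$ is compact, $\vL$ is dense in $X$, and $G$ is dense.
\end{lemma}

\begin{proof}
Remove from $\Gb$ those sets $X+e$, $e\in E$, that do not contain $0$. What remains is an open neighbourhood $B_0$ of $0$. If $X+e$ does contain $0$, then $e\in-X$ and $X+e\subset D$. So \eqref{eq:cover} gives
\[
(D+D)\cap B=D\cap B\qquad\text{for all }B\subset B_0.
\]
Let $B$ run through the symmetric neighbourhoods of $0$ in $\Gb$ that lie in $B_0$. The sets $D\cap B$ are symmetric and form a filter base, and $B'+B'\subset B$ implies $(D\cap B')+(D\cap B')\subset D\cap B$. Hence they form a base at $0$ of a group topology. It is finer than that of $\Gb$, and thus Hausdorff.

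For $z\in D$ we have $D\cap(z+B)\subset z+((D+D)\cap B)=z+(D\cap B)$. So the two topologies agree on $D$, and $D$ is a compact neighbourhood of $0$ in $H$. They also agree on $X$, which lies in a translate of $D$. Thus $X$ is compact in $H$ with dense subset $\vL$, and the closure of $G$ in $H$ contains $X+K=H$.
\end{proof}

The next lemma is the only place where we use (P). For an open neighbourhood $V$ of $0$ in $G$ put
\[
Z_V=\overline{G\setminus(\vL+V)}.
\]

\begin{lemma}[The null set]\label{lem:null}
If $U\subset V$ is compact in $G$, then $\tb((X+U)\cap Z_V)=0$.
\end{lemma}

\begin{proof}
Take $\psi\in\Cc(G)$ with $1_U\le\psi\le1_V$. Then $\psi*\delta_\vL$ is at least $1$ on $\vL+U$ and vanishes outside $\vL+V$. Let $\eps>0$, and let $f,g$ be as in (P). By continuity, $f\le g$ on $\Gb$, $g\ge1$ on $X+U$, and $f\le0$ on $Z_V$. Hence $\tb((X+U)\cap Z_V)\le M(g-f)<\eps$.
\end{proof}

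As a first consequence, passing to closures in $\Gb$ adds few points of $G$.

\begin{lemma}[Discreteness]\label{lem:discrete}
We have $G\cap(D+D)\subset\vD+\vD+\vD$. In particular, some open neighbourhood $V_0$ of $0$ in $G$ satisfies $(V_0-V_0)\cap(D+D)=\{0\}$.
\end{lemma}

\begin{proof}
Let $V$ be an open neighbourhood of $0$ in $G$, and let $U\subset V$ be a compact one. Finitely many translates of $X+U$ cover $X+K=\Gb$, so $\tb(X+U)>0$. By Lemma~\ref{lem:null}, the open set $O=\Gb\setminus Z_V$ is therefore non-empty. Pick $a\in G\cap O$, and note that $G\cap O\subset\vL+V$.

Let $t\in G\cap(D+D)$. The open set $t+a-O$ contains $t$, so by \eqref{eq:cover} it contains some $d\in\vD+\vD$. Then $t+a-d\in G\cap O$, whence
\[
t=d+(t+a-d)-a\in\vD+\vD+(\vL+V)-(\vL+V)=\vD+\vD+\vD+V-V.
\]
As $V$ was arbitrary and $\vD+\vD+\vD$ is closed and discrete in $G$, both claims follow.
\end{proof}

\begin{proposition}[The diagonal scheme]\label{prop:cps}
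Let $\cL=\{(t,t):t\in G\}\subset G\times H$. Then $(H,\cL)$ is a cut-and-project scheme with $\oplam(W)=G\cap W$ for all $W\subset H$. The map $q(t,y)=y-t$ identifies $(G\times H)/\cL$ with $\Gb$.
\end{proposition}

\begin{proof}
Clearly $\cL$ projects injectively to $G$. It projects densely to $H$ by Lemma~\ref{lem:H}. It is discrete, since it meets $V_0\times D$ only in $0$ by Lemma~\ref{lem:discrete}. The map $q:G\times H\to\Gb$ is a continuous homomorphism with kernel $\cL$, and it sends the compact set $(-K)\times X$ onto $\Gb$. Hence $(G\times H)/\cL$ is compact, and the continuous bijection from it to $\Gb$ is an isomorphism of topological groups.
\end{proof}

\section{The characterization of regular model sets}\label{sec:main}

For point measures $\mu,\nu$ on $G$ we write $\{\mu\ne\nu\}$ for the set of $x\in G$ with $\mu(\{x\})\ne\nu(\{x\})$. The equivalence of (i), (ii) and (iii) below is \cite[Thm.~4.5]{LRS}.

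\begin{theorem}[Regular model sets and almost periodic patterns]\label{thm:main}
For a Meyer set $\vL$ in $G$, the following are equivalent.
\begin{itemize}
\item[(i)] $\vL$ is a regular model set.
\item[(ii)] There is a Meyer set $\vG\supset\vL$ such that, for every $\eps>0$, some $\mu,\nu\in\SAP(G)$ satisfy
\[
0\le\mu\le\delta_\vL\le\nu\le\delta_\vG\quad\text{and}\quad M(\nu-\mu)\le\udens(\{\mu\ne\nu\})<\eps.
\]
\item[(iii)] $\vL$ is an almost periodic pattern.
\item[(iv)] $\vL$ has property {\rm(P)}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Longrightarrow$ (ii): Let $\vL=\oplam(W)$ with $W$ regular, in some scheme $(H,\cL)$. Choose a compact $C\subset H$ whose interior $C^\circ$ contains the closure of $W$, and put $\vG=\oplam(C)\supset\vL$. As $L^\star$ is dense, we have $C-C\subset C^\circ+J^\star$ for some finite $J\subset L$. So $\vG-\vG$ lies in the locally finite set $\vG+J$, and $\vG$ is a Meyer set.

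Let $\eps>0$. Since $\partial W$ is a compact null set, there is a non-negative $v\in\Cc(H)$ with $v>1$ on $\partial W$ and $\int v\dd\theta_H<\eps$. Take $u\in\Cc(H)$ with $1_{\partial W}\le u\le1_{C^\circ\cap\{v>1\}}$. The function $h=(1-u)1_W$ is continuous, because $1-u$ vanishes on $\partial W$, and we have
\[
0\le h\le1_W\le h+u\le1_C.
\]
By Lemma~\ref{lem:weil}(a), the measures $\mu=\vO(h)$ and $\nu=\vO(h+u)$ lie in $\SAP(G)$. They satisfy $0\le\mu\le\delta_\vL\le\nu\le\delta_\vG$ and
\[
\nu-\mu=\vO(u)\le\delta_{\{\mu\ne\nu\}}\le\vO(v).
\]
Averaging with \eqref{eq:average} gives $M(\nu-\mu)\le\udens(\{\mu\ne\nu\})\le M(\vO(v))=\int v\dd\theta_H<\eps$.

\smallskip

\noindent (ii) $\Longrightarrow$ (iii) $\Longrightarrow$ (iv): The first implication is trivial, and the second was noted in Section~\ref{sec:setting}.

\smallskip

\noindent (iv) $\Longrightarrow$ (i): We use the notation of Section~\ref{sec:core} and the scheme of Proposition~\ref{prop:cps}. Put
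\[
W=\vL\cup(X\setminus G)\subset H.
\]
Then $\oplam(W)=G\cap W=\vL$. By Lemma~\ref{lem:H}, the closure of $W$ in $H$ is the compact set $X$. Let $\partial W\subset X$ be the boundary of $W$ in $H$. With $V_0$ from Lemma~\ref{lem:discrete}, we claim that
\begin{equation}\label{eq:boundary}
\partial W+V_0\subset Z_{V_0}.
\end{equation}

Let $z\in\partial W$. The complement of $W$ is the union of $G\setminus\vL$ and the open set $H\setminus X$. As $G$ is dense in $H$, the set $G\setminus\vL$ is dense in this complement, and so $z$ lies in the $H$-closure of $G\setminus\vL$. Since $z+D$ is an $H$-neighbourhood of $z$, the point $z$ lies in the $H$-closure of
\[
Y=(G\setminus\vL)\cap(z+D),
\]
and hence in $\overline Y$. For $y\in Y$ and $x\in\vL$, the difference $y-x=(y-z)+(z-x)$ is a non-zero element of $D+D$, so it is not in $V_0-V_0$. Thus $Y+V_0\subset G\setminus(\vL+V_0)$. Taking closures gives $z+V_0\subset Z_{V_0}$, which proves \eqref{eq:boundary}.

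Now let $U\subset V_0$ be a compact neighbourhood of $0$ in $G$. By \eqref{eq:boundary},
\[
q((-U)\times\partial W)=\partial W+U\subset(X+U)\cap Z_{V_0},
\]
and this is a null set by Lemma~\ref{lem:null}. Lemma~\ref{lem:weil}(b) gives $\theta_G(-U)\,\theta_H(\partial W)=0$, so that $\theta_H(\partial W)=0$.

Finally, $\theta_H(X)>0$, since $X+E$ contains the neighbourhood $D$ by \eqref{eq:cover}. Hence the interior $X\setminus\partial W$ of $W$ is non-empty, and $\vL$ is a regular model set.
\end{proof}

\section{An example and further remarks}\label{sec:remarks}

\subsection{The integers in the line}
Let $G=\RR$ and $\vL=\ZZ$. Then $X=D$ is a compact subgroup of $\Gb$. The character $t\mapsto e^{2\pi it}$ is trivial on $X$, so that $\RR\cap X=\ZZ$ and $W=X$. The new topology makes this subgroup open. Thus $H/X$ is the circle $\RR/\ZZ$ with the discrete topology, and $\partial W$ is empty. In $\Gb$, by contrast, $X$ has no interior points, which is why the topology has to be refined.

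\subsection{The size of the internal space}
As the example shows, $H$ need not be $\sigma$-compact. The definition of a cut-and-project scheme, here as in \cite{LRS}, allows this. One may nevertheless replace $H$ by the subgroup $H_0$ generated by $X$. It is compactly generated, and it is open because it contains $D$. The group $\cL_0=\cL\cap(G\times H_0)$ is discrete and projects densely to $H_0$. It is co-compact, since $(G\times H_0)/\cL_0$ is an open, and hence closed, subgroup of $(G\times H)/\cL$. So $(H_0,\cL_0)$ is a cut-and-project scheme in which $\vL$ has the same regular window $W$.

\subsection{Weighted combs}
In \cite{LRS}, the characterization is deduced from a representation theorem for weighted Dirac combs in universal schemes \cite[Thm.~4.1]{LRS}. Our proof bypasses that theorem, and we have not reproved it here.

\begin{thebibliography}{99}

\bibitem{AM} J.-P.~Allouche and Y.~Meyer, \emph{Quasicrystals, model sets, and automatic sequences}, C.~R. Physique \textbf{15} (2014), 6--11; arXiv:1401.3725.

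\bibitem{BM} M.~Baake and R.~V.~Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. \textbf{573} (2004), 61--94.

\bibitem{Fol} G.~B.~Folland, \emph{A Course in Abstract Harmonic Analysis}, CRC Press, Boca Raton, 1995.

\bibitem{Har} S.~Hartman, \emph{Remarks on equidistribution on non-compact groups}, Compositio Math. \textbf{16} (1964), 66--71.

\bibitem{LR} D.~Lenz and C.~Richard, \emph{Pure point diffraction and cut and project schemes for measures: the smooth case}, Math. Z. \textbf{256} (2007), 347--378.

\bibitem{LRS} D.~Lenz, C.~Richard and N.~Strungaru, \emph{Which Meyer sets are regular model sets? A characterization via almost periodicity}, arXiv:2410.22536.

\bibitem{Mac} S.~Machado, \emph{Closed approximate subgroups: compactness, amenability and approximate lattices}, arXiv:2011.01829.

\bibitem{MW} G.~Maresch and R.~Winkler, \emph{Compactifications, Hartman functions and (weak) almost periodicity}, arXiv:math/0510064.

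\bibitem{Mey72} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, Amsterdam, 1972.

\bibitem{Mey12} Y.~Meyer, \emph{Quasicrystals, almost periodic patterns, mean-periodic functions and irregular sampling}, Afr. Diaspora J. Math. \textbf{13} (2012), 1--45.

\bibitem{Moo} R.~V.~Moody, \emph{Meyer sets and their duals}, in: The Mathematics of Long-Range Aperiodic Order, Kluwer, Dordrecht, 1997, 403--441.

\bibitem{MoSt} R.~V.~Moody and N.~Strungaru, \emph{Almost periodic measures and their Fourier transforms}, in: Aperiodic Order, Vol.~2, Cambridge University Press, Cambridge, 2017, 173--270.

\bibitem{Sch} M.~Schlottmann, \emph{Generalized model sets and dynamical systems}, in: Directions in Mathematical Quasicrystals, Amer. Math. Soc., Providence, 2000, 143--159.

\bibitem{Str} N.~Strungaru, \emph{Almost periodic measures and Meyer sets}, arXiv:1501.00945.

\end{thebibliography}

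\end{document}
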